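\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Et}{\mathcal{E}^{\mathrm{top}}}
\newcommand{\SW}{\mathrm{SW}}

\begin{document}
\title[Diffeomorphisms over topologically unknotted surfaces]
{On diffeomorphisms over topologically unknotted\\
non-orientable surfaces in the 4-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $g\geq 3$ we construct topologically unknotted smooth
non-orientable surfaces of genus $g$ in the 4-sphere such that every smoothly
extendable diffeomorphism acts on rational first homology as $\pm1$.
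For $g=3$, all mapping classes extend topologically and at most two extend
smoothly. The obstruction is a Seiberg--Witten polynomial of the embedded
surface. It does not vanish because the exterior of the standard surface with
extremal normal Euler number is a Stein domain.
\end{abstract}
\maketitle

\section{Introduction}

Given a smooth embedding $e$ of a closed surface $S$ in $S^4$, call a
diffeomorphism $\phi$ of $S$ {\em smoothly\/} (resp.\ {\em topologically\/})
{\em $e$-extendable\/} if $\Phi\circ e=e\circ\phi$ for some orientation
preserving diffeomorphism (resp.\ homeomorphism) $\Phi$ of $S^4$. Their isotopy
classes form subgroups $\E(e)\subset\Et(e)$ of the mapping class group $\M(S)$.
The extension problem asks for $\E(e)$. For the following standard surfaces, it
is solved by a quadratic form.

\begin{thm}[Montesinos \cite{Montesinos}, Hirose \cite{Hirose1,Hirose2}]
\label{thm:known}
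For a standardly embedded orientable surface, an orientation preserving
diffeomorphism extends smoothly exactly when it preserves the Rokhlin form.
For a connected sum of standard projective planes of alternating signs, a
diffeomorphism extends smoothly exactly when it preserves the Guillou--Marin
form.
\end{thm}

For knotted surfaces there are further obstructions, but those found in
\cite{LNSW,Niu1,Niu2} come from the topology of the complement. We ask:
{\em If a surface in $S^4$ is topologically unknotted, how much of its symmetry
can the smooth structure destroy?\/}

The closest earlier work is that of Baykur and Sunukjian \cite{BS}. By iterated
rim surgery they construct exotic orientable surfaces whose smoothly extendable
diffeomorphisms act on homology as $\pm1$. They start from a surface with
nonzero relative Seiberg--Witten invariant and with simply connected (or finite
cyclic) complement, so their results do not apply in $S^4$. Topologically
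unknotted, smoothly knotted surfaces do exist in $S^4$; see
\cite{FKV,Miyazawa,Baraglia} for non-orientable ones, and \cite{OpenAI} for a
recently announced sphere. To our knowledge, none of them was known to have
$\E(e)$ of infinite index in $\Et(e)$.

Let $N_g$ be the 2-sphere with $g$ disks replaced by M\"obius bands. Let $x_i$
be the core of the $i$-th band, oriented so that
$2(x_1+\cdots+x_g)=0$ in $H_1(N_g;\Z)$. Writing $a_i=a(x_i)$, we have
$$
L:=H^1(N_g;\Z)=\{(a_1,\ldots,a_g)\in\Z^g\mid a_1+\cdots+a_g=0\}.
$$
Define $\rho:\M(N_g)\to GL(L)$ by $\rho(\phi)=(\phi^{-1})^*$. The normal Euler
number of an embedding of $N_g$ in $S^4$ has absolute value at most $2g$
\cite{Massey}. The bound is attained by the {\em extremal standard embedding\/}
$u_g$, the connected sum of $g$ standard projective planes of the same sign.
(The two choices of sign give mirror images, and our theorems hold for both.)

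Embeddings $e,e'$ are {\em topologically isotopic\/} if $h\circ e=e'$ for an
orientation preserving homeomorphism $h$ of $S^4$; such an $h$ is isotopic to
the identity \cite{Quinn}. In this case $\Et(e)=\Et(e')$. They are
{\em smoothly equivalent\/} if some diffeomorphism of $S^4$ carries one image
onto the other. Our main result is:

\begin{thm}\label{thm:main}
For every $g\geq3$ there are infinitely many pairwise smoothly inequivalent
smooth embeddings $e:N_g\to S^4$, all topologically isotopic to $u_g$, with the
following properties.
\begin{enumerate}
\item Every smoothly $e$-extendable diffeomorphism acts on $L$ as $\pm1$.
\item Every automorphism of $L$ congruent to the identity modulo $2$ is induced
by a topologically $e$-extendable diffeomorphism. Hence $\E(e)$ has infinite
index in $\Et(e)$.
\item $e(N_g)$ is not a smooth connected sum of two surfaces of positive genus.
\end{enumerate}
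When $g=3$, the group $\Et(e)$ is all of $\M(N_3)\cong GL(2,\Z)$, while $\E(e)$
has order at most $2$.
\end{thm}

The symmetry can also be removed in stages, and at each stage we determine
$\rho(\E(e))$ up to finite index. Let $r_{ij}\in L$ have $i$-th coordinate $1$,
$j$-th coordinate $-1$ and all other coordinates $0$. For $1\leq k\leq g$, let
$P_k\subset GL(L)$ be the subgroup fixing every $r_{ij}$ with $i,j\leq k$, and
let $P_k(2)\subset P_k$ consist of the elements congruent to the identity
modulo $2$. For $g\geq 3$, each term of
$GL(L)=P_1\supset P_2\supset\cdots\supset P_g=\{1\}$ has infinite index in the
preceding one.

\begin{thm}\label{thm:stages}
Let $g\geq3$ and $2\leq k\leq g$. There are infinitely many pairwise smoothly
inequivalent smooth embeddings $e:N_g\to S^4$, all topologically isotopic to
$u_g$, such that
$$
P_k(2)\subset\rho(\E(e))\subset\pm P_k .
$$
\end{thm}

We follow \cite{BS} in breaking symmetry by repeated rim surgeries. The new
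point is that there is a nonzero invariant to start from in $S^4$, and that it
is carried by the standard surface $u_g$ itself (Theorem \ref{thm:one}).

\begin{rem}
We do not decide whether $-1$ belongs to $\rho(\E(e))$, and for $g\geq4$ we say
nothing about the kernel of $\rho$. We also obtain no examples with
non-extremal normal Euler number, such as that of the surfaces in Theorem
\ref{thm:known}.
\end{rem}

\section{Seiberg--Witten polynomial of an embedded surface}

For a smooth embedding $e:N_g\to S^4$, let $X_e$ be the complement of an open
tubular neighborhood of $e(N_g)$, oriented as a subset of $S^4$. Its boundary is
a circle bundle $p:Y_e\to N_g$. By Alexander duality $H_1(X_e;\Z)=\Z_2$,
generated by a fiber. The bundle is non-orientable, so the fiber is homologous
in $Y_e$ to its own inverse. Therefore $p^*:L\to H^1(Y_e;\Z)$ is an isomorphism,
and by Poincar\'e duality we identify
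$$
H_2(Y_e;\Z)=L .
$$
A two-sided simple closed curve $\gamma\subset N_g$ has a dual class
$\gamma^*\in L$, defined up to sign. Under our identification, the torus
$p^{-1}(\gamma)$ represents $\pm\gamma^*$. If $\gamma_{ij}$ is a simple closed
curve passing once through the $i$-th and $j$-th bands and missing the others,
then $\gamma_{ij}^*=\pm r_{ij}$.

For a free abelian group $H$ of finite rank, we write elements of $\Z[H]$ as
$\sum c_h t^h$. This ring is a unique factorization domain with units
$\pm t^h$, and $\doteq$ denotes equality up to a unit.

Let $M$ be a closed connected oriented smooth 4-manifold with $b^+(M)\geq2$, and
put $H(M)=H_2(M;\Z)/\text{torsion}$. Its Seiberg--Witten invariants form a
polynomial, defined up to sign,
$$
\SW_M=\sum_{\mathfrak s}\SW(M,\mathfrak s)\,t^{PD(c_1(\mathfrak s))}
\in\Z[H(M)].
$$
Let $T\subset M$ be a torus with neighborhood $T\times D^2$, and let $J$ be a
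knot in $S^3$ with symmetrized Alexander polynomial $\Delta_J$. {\em Knot
surgery\/} replaces $T\times D^2$ by the product of $S^1$ and the exterior of
$J$, using any gluing which sends the longitude of $J$ to $\partial D^2$. Call
the result $M_J$. Collapsing the exterior of $J$ onto a solid torus gives a
degree one map $M_J\to M$ which induces an isomorphism on homology.

\begin{thm}[\cite{FS2}, \cite{MT}, \cite{Taubes3}]\label{thm:FS}
If $[T]\neq0$ in $H(M)$, then
$\SW_{M_J}=\pm\Delta_J(t^{2[T]})\,\SW_M$ under this isomorphism.
\end{thm}

This is the formula of Fintushel and Stern \cite{FS2}. Without hypotheses on
fundamental groups or vanishing cycles, as stated here, it follows from Taubes'
gluing theorem \cite[Theorem 1.1]{Taubes3} and the Meng--Taubes formula
\cite{MT}; see also \cite[Theorem 3.1]{Chen}.

A {\em closure\/} of $e$ is a closed connected oriented smooth 4-manifold $M$
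which contains $X_e$ as an oriented submanifold, has $b^+(M)\geq2$, and is such
that $L=H_2(Y_e;\Z)\to H(M)$ is injective. For a closure $M$ we regard $L$ as a
subgroup of $H(M)$, choose representatives $h$ of its cosets, and write
$$
\SW_M=\sum_h t^h f_h,\qquad f_h\in\Z[L].
$$
(A similar decomposition along rim tori is used in \cite{BS}.) We call the $f_h$
the {\em parts\/} of $\SW_M$. They are well defined up to units. Let
$I_e\subset\Z[L]$ be the ideal generated by the parts of $\SW_M$ for all closures
$M$ of $e$. The {\em Seiberg--Witten polynomial\/} of $e$ is
$$
\Theta_e=\gcd(I_e)\in\Z[L].
$$
It is defined up to a unit, and we put $\Theta_e=0$ if $I_e=0$.

\begin{lem}\label{lem:natural}
Suppose that $\Phi\circ e=e'\circ\phi$, where $\Phi$ is an orientation
preserving diffeomorphism of $S^4$. Then
$\rho(\phi)(\Theta_e)\doteq\Theta_{e'}$. In particular
$\rho(\phi)(\Theta_e)\doteq\Theta_e$ for every $\phi\in\E(e)$.
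\end{lem}

\begin{proof}
By uniqueness of tubular neighborhoods, we may assume that $\Phi$ restricts to a
diffeomorphism $X_e\to X_{e'}$ whose boundary value is a bundle map covering
$\phi$. This boundary map preserves orientation, so it induces $(\phi^{-1})^*$
on $H_2(Y_e;\Z)=L$. Composition with $\Phi$ turns the closures of $e'$ into the
closures of $e$, and conversely. Hence $\rho(\phi)(I_e)=I_{e'}$.
\end{proof}

\section{Slides and rim surgeries}

\subsection{Slides}
We first recall a source of extendable diffeomorphisms. For M\"obius bands, it
is the sliding used in \cite{Hirose2}.

Suppose that $e(N_g)$ is a connected sum of surfaces $S_1,S_2\subset S^4$. Thus
there is a ball $B$ centered at a point $z\in S_2$, with
$(B,B\cap S_2)=(B^4,B^2)$, and $e(N_g)$ is obtained by replacing $B^2$ with a
punctured copy $S_1^\circ\subset B$ of $S_1$. Let $c$ be a simple loop in $S_2$
based at $z$. Pushing $z$ once around $c$ is an isotopy of $S_2$, and it extends
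to an isotopy of $S^4$ preserving $S_2$. We may arrange that the final map acts
on $B$ as an element of $S(O(2)\times O(2))$. This group has two components, so
we may take the element to be the identity if $c$ is two-sided, and
$R=\mathrm{diag}(1,-1,1,-1)$ if $c$ is one-sided.

If $c$ is two-sided, the final map therefore preserves $e(N_g)$ and gives an
element of $\E(e)$. It is a product of opposite Dehn twists about the two
boundary curves of an annulus in $S_2$ containing $c\cup B^2$, up to twists about
the separating curve $\delta=\partial B^2$. It acts on $L$ by
\begin{equation}\label{eq:slide}
a\longmapsto a\pm a(\delta)\,c^*,
\end{equation}
where $c^*$ is the class dual to either of these boundary curves.

If $c$ is one-sided, we obtain an element of $\E(e)$ provided that
$R|_{\partial B}$ extends to a diffeomorphism of $(B,S_1^\circ)$. This holds when
$S_1$ is a standard projective plane. Indeed, that surface is the orbit of
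$\mathrm{diag}(1,1,-2)$ under $SO(3)$ in a sphere of traceless symmetric
matrices. The element $\mathrm{diag}(1,-1,-1)\in SO(3)$ fixes this point and acts
as a reflection on both the tangent plane and the normal plane.

\begin{lem}\label{lem:slides}
Let $g\geq 3$ and $1\leq k\leq g$. Suppose that for each $i>k$ the $i$-th band is
embedded by $e$ as a standard projective plane summand. Then
$P_k(2)\subset\rho(\E(e))$. In particular $P_1(2)\subset\rho(\E(u_g))$. Moreover
$\E(u_3)=\M(N_3)$.
\end{lem}

\begin{proof}
For $i>k$ and $j\neq i$, slide the $i$-th band along a loop which passes once
through the $j$-th band and misses the others. We obtain a $Y$-homeomorphism
$Y_{i,j}\in\E(e)$. It sends $x_i$ to $-x_i$ and fixes $x_l$ for $l\neq i,j$.
Since $x_1+\cdots+x_g$ is torsion, it sends $x_j$ to $x_j+2x_i$ modulo torsion.
Hence
$$
\rho(Y_{i,j})(a)=a-2a_i\,r_{ij}.
$$
Use the basis $r_{21},\ldots,r_{g1}$ of $L$, whose coordinates are
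$a_2,\ldots,a_g$. Then $\rho(Y_{i,1})$ changes the sign of $a_i$, and for
$j\neq1,i$ the product $\rho(Y_{i,1})\rho(Y_{i,j})$ adds $2a_i$ to $a_j$.

The group $P_k(2)$ consists of the block matrices
$\left(\begin{smallmatrix}I&C\\0&D\end{smallmatrix}\right)$, where
$D\in GL(g-k,\Z)$, and $C\equiv0$, $D\equiv I$ modulo $2$. The operations with
$2\leq j\leq k$ generate all the matrices with $D=I$. The remaining ones generate
all the matrices with $C=0$, because the level $2$ subgroup of $GL(n,\Z)$ is
generated by sign changes and squares of elementary matrices (see \cite{MP}).
This proves the first two assertions.

The surface $u_3(N_3)$ is an unknotted 2-sphere with identical summands inserted
at three points. An isotopy of the 2-sphere which permutes these points gives,
as above, an element of $\E(u_3)$ permuting the coordinates of $L$. These
permutations map onto $GL(L/2L)$, so $\rho(\E(u_3))=GL(L)$. For $g=3$ the map
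$\rho$ is an isomorphism \cite{BC}.
\end{proof}

\subsection{Rim surgeries}
We use the rim surgery of Fintushel and Stern \cite{FS1}, in the twisted form due
to Kim \cite{Kim}. Let $\gamma\subset N_g$ be a two-sided simple closed curve.
The normal bundle of $e$ is trivial along $\gamma$. So $e(\gamma)$ has a
neighborhood $S^1\times B^3$ which meets $e(N_g)$ in $S^1\times I$, where $I$ is
a diameter of $B^3$. Let $m$ be a meridian of $I$, and let $s=S^1\times\{b\}$
with $b\in\partial B^3\setminus\partial I$. Rotating $B^3$ once about $I$ along
the $S^1$ factor changes $s$ by $m$. We choose the product structure so that
\begin{equation}\label{eq:odd}
[s]=[m]\neq0\quad\text{in }H_1(X_e;\Z)=\Z_2 .
\end{equation}
For a knot $J$, let $I_J\subset B^3$ be the arc obtained by tying $J$ in $I$.
Replacing $S^1\times I$ with $S^1\times I_J$ gives a smooth embedding
$e(\gamma,J):N_g\to S^4$ which agrees with $e$ outside an annulus around
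$\gamma$. The choices made here will not matter.

Let $V$ and $V_J$ be the exteriors of $I$ and $I_J$ in $B^3$. Thus $V$ is a solid
torus with core $m$, and $V_J$ is the exterior of the knot $J$. Both meet
$\partial B^3$ in the same annulus $A$. With
$X^\circ=X_e\setminus(S^1\times\mathrm{int}\,B^3)$ and $e'=e(\gamma,J)$, we have
$$
X_e=X^\circ\cup_{S^1\times A}(S^1\times V),\qquad
X_{e'}=X^\circ\cup_{S^1\times A}(S^1\times V_J).
$$

\begin{lem}\label{lem:formula}
If $\gamma^*\neq0$, then
$\Theta_{e(\gamma,J)}\doteq\Delta_J(t^{2\gamma^*})\,\Theta_e$.
\end{lem}

\begin{proof}
Identify $\partial V_J$ with $\partial V$ by the identity on $A$ and by a map of
tubes which matches the normal circles of $I_J$ and $I$. Choose the latter so
that the longitude of $J$ goes to a curve bounding a disk in $V$. This
identifies $Y_{e'}$ with $Y_e$ as bundles over $N_g$. After splitting off collars
of $\partial V$ and $\partial V_J$, we see that $X_{e'}$ is obtained from $X_e$ by
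knot surgery on the interior torus $T=S^1\times(\text{core of }V)$. This torus is
isotopic to $p^{-1}(\gamma)$.

For any compact manifold $Z$ glued to $Y_e=Y_{e'}$ along its boundary, put
$M=X_e\cup Z$ and $M'=X_{e'}\cup Z$. The collapsing map $M'\to M$ has degree one,
is a homology isomorphism, and is the identity on $Z$. Hence $M'$ is a closure of
$e'$ if and only if $M$ is a closure of $e$. In that case
$[T]=\pm\gamma^*\neq0$ in $H(M)$. By Theorem \ref{thm:FS}, each part of $\SW_M$
is multiplied by $\pm\Delta_J(t^{2\gamma^*})$. Therefore
$I_{e'}=\Delta_J(t^{2\gamma^*})\,I_e$.
\end{proof}

The next lemma adapts Kim's $s$-cobordism argument \cite{Kim}; see also
\cite{KR}. We give the proof because we need the conclusion for parametrized
non-orientable surfaces.

\begin{lem}\label{lem:top}
If $\pi_1(X_e)=\Z_2$ and $J$ is smoothly slice, then $e(\gamma,J)$ is
topologically isotopic to $e$.
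\end{lem}

\begin{proof}
There is a smooth concordance from $I$ to $I_J$ in $B^3\times[0,1]$ which is a
product near the endpoints. Let $W$ be its exterior. Multiply this concordance
by $S^1$ and extend it by a product outside $S^1\times B^3$. We obtain a
concordance from $e$ to $e'$ in $S^4\times[0,1]$, with exterior
$$
U=(X^\circ\times[0,1])\cup(S^1\times W).
$$
This is a cobordism from $X_e$ to $X_{e'}$. The rest of its boundary is a circle
bundle over $N_g\times[0,1]$, which we identify with $Y_e\times[0,1]$.

Let $Q$ be one of $V,V_J,W$, and put
$X_Q=X^\circ\cup_{S^1\times A}(S^1\times Q)$. These spaces are respectively
$X_e$, $X_{e'}$ and a space homotopy equivalent to $U$. In each case
$H_*(Q,A;\Z)=0$, and $\pi_1(Q)$ is normally generated by $m$. We claim that
$X^\circ\to X_Q$ is a homotopy equivalence.

Since $V$ deformation retracts to $A$, we have $\pi_1(X^\circ)=\Z_2$. By
\eqref{eq:odd}, both $s$ and $m$ represent its generator. By van Kampen's
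theorem, $\pi_1(X_Q)$ is the quotient of $\langle s\rangle\times\pi_1(Q)$ by the
relations $s=m$ and $m^2=1$. In this quotient $m$ is central, so it generates.
As $H_1(Q;\Z)=\Z$, the quotient is $\Z_2$. Thus $X^\circ\to X_Q$ induces an
isomorphism of fundamental groups.

Choose a map $f:Q\to S^1\subset\mathbb C$ of degree one on $m$. Over
$S^1\times Q$, the universal covering of $X_Q$ is
$$
S^1\times Q\longrightarrow S^1\times Q,\qquad
(w,q)\longmapsto(w^2f(q)^{-1},q),
$$
and the preimage of $S^1\times A$ is $S^1\times A$. By excision,
$$
H_*(\widetilde X_Q,\widetilde X^\circ)\cong H_*(S^1\times Q,S^1\times A)=0 .
$$
The claim follows from Whitehead's theorem.

Consequently $U$ is an $h$-cobordism relative to $Y_e\times[0,1]$. The group
$\Z_2$ is finite and has trivial Whitehead group. By Freedman's $s$-cobordism
theorem \cite[Theorem 7.1A]{FQ}, the product structure on $Y_e\times[0,1]$
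extends to a topological product structure on $U$. We obtain an orientation
preserving homeomorphism $X_{e'}\to X_e$ whose boundary value is a bundle map
covering the identity of $N_g$. Extending it radially over the normal disks
gives a homeomorphism $h$ of $S^4$ with $h\circ e'=e$.
\end{proof}

\section{The polynomial of the extremal standard embedding}

The two extremal standard embeddings are exchanged by a reflection of $S^4$, so
it suffices to prove Theorems \ref{thm:main} and \ref{thm:stages} for one of
them. From now on, $u_g$ is the one specified in \S\ref{sec:stein}.

\begin{thm}\label{thm:one}
If $g\geq3$, then $\Theta_{u_g}\doteq1$.
\end{thm}

We first deduce the main theorems from this one. Since $\pi_1(X_{u_g})=\Z_2$,
Lemmas \ref{lem:formula} and \ref{lem:top} can be applied repeatedly, and give:

\begin{cor}\label{cor:product}
Let $g\geq3$. Let $\gamma_1,\ldots,\gamma_n$ be two-sided simple closed curves in
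$N_g$ with $\gamma_l^*\neq0$, not necessarily disjoint, and let $J_1,\ldots,J_n$
be smoothly slice knots. The embedding $e$ obtained from $u_g$ by the successive
rim surgeries $(\gamma_l,J_l)$ is topologically isotopic to $u_g$, and
$\Theta_e\doteq\prod_l\Delta_{J_l}(t^{2\gamma_l^*})$. \qed
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:stages}]
For $n\geq2$, let $K_n$ be the pretzel knot $P(2n-1,1-2n,2n-1)$. It is a ribbon
knot, and
$$
\Delta_{K_n}(t)\doteq\bigl(nt-(n-1)\bigr)\bigl(nt^{-1}-(n-1)\bigr).
$$
For a primitive element $v\in L$, put $f_{n,v}=n\,t^{2v}-(n-1)$. The integers $n$
and $n-1$ are coprime, and their product is not a square. Since $v$ belongs to a
basis of $L$, it follows that $f_{n,v}$ is irreducible in $\Z[L]$. Comparing the
two coefficients and the difference of the two exponents, we see that
$f_{n,v}\doteq f_{n',v'}$ only if $(n,v)=(n',v')$.

Choose distinct integers $n_{ij}\geq2$ for $1\leq i<j\leq k$. Let $e$ be obtained
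from $u_g$ by the rim surgeries $(\gamma_{ij},K_{n_{ij}})$, in any order. We
perform them away from the balls containing the last $g-k$ summands. Then
$P_k(2)\subset\rho(\E(e))$ by Lemma \ref{lem:slides}. By Corollary
\ref{cor:product}, $e$ is topologically isotopic to $u_g$, and
\begin{equation}\label{eq:factor}
\Theta_e\doteq\prod_{1\leq i<j\leq k}f_{n_{ij},\,r_{ij}}\;f_{n_{ij},\,-r_{ij}} .
\end{equation}

Let $\phi\in\E(e)$. The automorphism $\rho(\phi)$ sends $f_{n,v}$ to
$f_{n,\rho(\phi)v}$, and by Lemma \ref{lem:natural} it permutes the factors in
\eqref{eq:factor} up to units. The $n_{ij}$ are distinct, so
$\rho(\phi)r_{ij}=\pm r_{ij}$ for all $i<j\leq k$. For distinct $i,j,l\leq k$, the
vectors $r_{ij}$ and $r_{jl}$ are independent and their sum is $r_{il}$. Hence
the signs attached to these three vectors agree. It follows that all the signs
agree, that is, $\rho(\phi)\in\pm P_k$.

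Finally, all these embeddings have the same nonzero normal Euler number, so a
smooth equivalence between two of them preserves the orientation of $S^4$. By
Lemma \ref{lem:natural} and \eqref{eq:factor}, it exists only if the two sets
$\{n_{ij}\}$ coincide. Varying this set gives infinitely many inequivalent
embeddings.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the embeddings of Theorem \ref{thm:stages} with $k=g$. Then (1) holds. Since
$\Et(e)=\Et(u_g)\supset\E(u_g)$, Lemma \ref{lem:slides} gives (2), and also
$\Et(e)=\M(N_3)$ when $g=3$. In that case $\rho$ is injective, so $\E(e)$ has
order at most $2$.

For (3), suppose that $e(N_g)$ is a connected sum of $S_1$ and $S_2$, neither of
which is a sphere. The normal Euler number and the number $2-\chi$ are both
additive. The normal Euler number of $S_i$ is zero if $S_i$ is orientable, and
has absolute value at most $2(2-\chi(S_i))$ in any case \cite{Massey}. Since $e$
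is extremal, both $S_1$ and $S_2$ are non-orientable. Therefore the separating
curve $\delta$ is nonzero in $H_1(N_g;\Q)$. As $g\geq3$, we may assume that $S_2$
has genus at least $2$. It then contains a two-sided simple loop $c$ with
$c^*\neq0$. The slide of $S_1$ along $c$ lies in $\E(e)$. By \eqref{eq:slide}, its
action on $L$ is nontrivial and fixes $c^*$. This contradicts (1).
\end{proof}

\begin{rem}
A $Y$-homeomorphism $Y_{i,j}$ acts trivially on $H_1(N_g;\Z_2)$, so it preserves
the Guillou--Marin form of every embedding. For the embeddings of Theorem
\ref{thm:main}, every $Y_{i,j}$ extends topologically, and none extends smoothly.
\end{rem}

\subsection{A Stein structure on the exterior}\label{sec:stein}
We use the following theorem of Eliashberg \cite{Eliashberg1}, in the form given
by Gompf \cite{Gompf}. Suppose that a 4-dimensional handlebody is obtained from
$B^4$ with 1-handles by attaching 2-handles along a Legendrian link in standard
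form, each with framing $tb-1$. Then it is a Stein domain. Here $tb$ is the writhe
of the front of the component minus the number of its left cusps.

\begin{lem}\label{lem:stein}
For one of the two extremal standard embeddings $u_g$, the oriented manifold
$X_{u_g}$ is a Stein domain.
\end{lem}

\begin{proof}
A standard projective plane has the following motion picture. An unknot $O$,
drawn as the closure of the 2-braid $\sigma_1^{\pm1}$, is born. A flat band is
attached, joining the two strands at one level of the braid. The resulting unknot
dies. The two signs give the two mirror images. A motion picture of $u_g$ is
obtained by taking for $O$ the connected sum of $g$ such unknots, all with the
same sign and each carrying its band. It has one minimum, $g$ saddles and one
maximum.

We read off a handle decomposition of the exterior as in \cite[\S6.2]{GS}. The
minimum gives a 1-handle, represented by putting a dot on $O$. The $i$-th band
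gives a $0$-framed 2-handle. Its attaching circle $C_i$ runs along both sides of
the core of the band and encircles the two strands of $O$ joined by the band.
The maximum gives a 3-handle, which cancels the 4-handle.

When $g=1$, the circle $C_1$ is the axis of the closed braid $O$, so
$O\cup C_1$ is a $(2,\pm4)$ torus link. An isotopy exchanges the components of
this link. Hence $C_1$ is also the closure of $\sigma_1^{\pm1}$ with axis $O$.
For general $g$, the link $O\cup C_1\cup\cdots\cup C_g$ is the connected sum of
$g$ copies of this link along the components $O$. Connected sum along the axes
places braids side by side. Therefore, for one of the two mirror images,
$C_1\cup\cdots\cup C_g$ is the closure of the positive $2g$-braid
$$
\sigma_1\sigma_3\cdots\sigma_{2g-1}
$$
with axis $O$. We take this one as $u_g$.

Now draw the 1-handle as a pair of balls. The attaching link becomes $2g$ strands
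running from the left ball to the right ball. The $(2i-1)$-st and $2i$-th strands
cross once, positively, and there are no other crossings. This is the front of a
Legendrian link in standard form with no cusps. Each $C_i$ has writhe $1$, so
$tb(C_i)=1$, and its framing $0$ equals $tb(C_i)-1$.
\end{proof}

\subsection{A symplectic closure}
We use two more results. The first is due to Eliashberg \cite{Eliashberg2} and
Etnyre \cite{Etnyre}. If a compact symplectic 4-manifold $(X,\omega)$ has a
positive contact structure $\xi$ on its boundary with $\omega|_\xi>0$, then it
embeds symplectically in a closed symplectic 4-manifold.

The second is due to Taubes \cite{Taubes1,Taubes2}. Let $(M,\omega)$ be a closed
symplectic 4-manifold with $b^+\geq2$ and canonical spin$^c$ structure
$\mathfrak s_\omega$. Then $\SW(M,\mathfrak s_\omega)=\pm1$, and every other
$\mathfrak s$ with $\SW(M,\mathfrak s)\neq0$ satisfies
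$c_1(\mathfrak s)\cdot[\omega]>c_1(\mathfrak s_\omega)\cdot[\omega]$. In
particular, some coefficient of $\SW_M\in\Z[H(M)]$ equals $\pm1$.

Capping off a filling in order to obtain nonzero gauge theoretic invariants is
the method of \cite{KM}. We perturb the symplectic form beforehand, so that the
boundary tori survive in the homology of the closed manifold.

\begin{lem}\label{lem:closure}
If $g\geq3$, then $u_g$ has a symplectic closure. Hence $I_{u_g}$ contains a
polynomial one of whose coefficients is $\pm1$.
\end{lem}

\begin{proof}
Write $X=X_{u_g}$ and $Y=\partial X$. By Lemma \ref{lem:stein}, $X$ has an exact
symplectic form $\omega_0$ which is positive on the contact planes $\xi$ of $Y$.
Since $H^3(X,Y;\R)\cong H_1(X;\R)=0$, the restriction $H^2(X;\R)\to H^2(Y;\R)$ is
onto. Choose a closed 2-form $\eta$ on $X$ whose periods on a basis of
$H_2(Y;\Z)=L$ are linearly independent over $\Q$. For small $\epsilon>0$, the form
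$\omega=\omega_0+\epsilon\eta$ is symplectic and positive on $\xi$. Hence
$(X,\omega)$ embeds in a closed connected symplectic manifold $M$.

Integration of the symplectic form is a homomorphism $H(M)\to\R$. Its composition
with $L\to H(M)$ is injective by the choice of $\eta$, so $L\to H(M)$ is
injective. Classes in $Y$ can be pushed off $Y$, so $L$ spans an isotropic
subspace of dimension $g-1$ in $H_2(M;\R)$. Therefore $b^+(M)\geq g-1\geq2$, and
$M$ is a closure. By Taubes' theorems, one of the parts of $\SW_M$ has a
coefficient $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
By Lemma \ref{lem:closure}, $\Theta_{u_g}\neq0$. By Lemmas \ref{lem:natural} and
\ref{lem:slides}, the group $P_1(2)$ preserves $\Theta_{u_g}$ up to units. So it
preserves the finite set of differences of exponents occurring in
$\Theta_{u_g}$.

Every nonzero $a\in L$ has an infinite orbit under $P_1(2)$. Indeed, one of the
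$g-1\geq2$ coordinates $a_2,\ldots,a_g$ is nonzero, and we may add any even
multiple of it to another of these coordinates. Hence all the differences are
zero, and $\Theta_{u_g}\doteq n$ for an integer $n$. This integer divides a
polynomial with a coefficient $\pm1$, so $n=\pm1$.
\end{proof}

\end{document}
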